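\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\tv}{\tilde{\mathsf{v}}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sfl}{\mathsf{l}}

\begin{document}

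\title[EnKBFs as global observers]{Sampling noise makes Ensemble Kalman-Bucy Filters global observers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ensemble Kalman-Bucy Filter and the Ensemble Transform Kalman-Bucy Filter for dissipative, partially observed nonlinear systems with small noise $\eps$. The ensemble size is fixed, there is no inflation, and the initial ensemble is arbitrary. For every detectable system whose observation map has full rank, we prove that these filters cannot remain overconfident: they recover from filter divergence on their own. If the ensemble spread is controlled, the mean-square error decays exponentially to $O(\eps^2)$, and for large ensembles the filters approximate the optimal filter in total variation as $t\to\infty$. The spread is controlled automatically if the system has a contracting constant-gain observer. In all other cases it suffices to damp oversized ensembles, and an example shows that some such control is needed. The cause of the recovery is the sampling noise in the Kalman gain. On the same class of systems the extended Kalman filter can be trapped forever.
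\end{abstract}

\maketitle

\section{Introduction}
\noindent
A filter estimates a hidden state from noisy and usually incomplete measurements. We work with the model
\begin{align}
\dd X_t&=f(X_t)\dd t+\eps Q^{1/2}\dd W_t,\qquad X_t\in\R^d,\label{X}\\
\dd Y_t&=g(X_t)\dd t+\eps C^{1/2}\dd V_t,\qquad Y_t\in\R^p,\label{Y}
\end{align}
with positive definite $Q$ and $C$, independent Brownian motions $W$ and $V$, and a noise level $\eps\in(0,1]$. The optimal filter $\pi_t$ is the law of $X_t$ given $\mathcal Y_t=\sigma(Y_s,s\le t)$, and it can rarely be computed. The Ensemble Kalman-Bucy Filter (EnKBF) and the Ensemble Transform Kalman-Bucy Filter (ETKBF) replace it by $M$ particles that interact through an empirical Kalman gain \cite{BR,KLS}. Lange \cite{Lange} derived both filters from their discrete-time counterparts for Lipschitz $f$ and $g$. She also bounded their error on finite time intervals, up to the time at which the ensemble covariance becomes large. Her concluding discussion raises the problem of global-in-time results for partial observations under conditions of observability type. That problem is our subject.

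For linear models there is an extensive time-uniform theory; see \cite{DT,BD} and, more recently, \cite{DNR,CSW,HPS}. For nonlinear models, accuracy with full observations is proved in \cite{KLS,WRS}. With partial observations, \cite{GH} treats hyperbolic systems and ensembles that start near the truth. The strongest global results we know are those of Biswas and Branicki \cite{BB} and of Sanz-Alonso and Waniorek \cite{SW}. They rely on contraction of the unobserved components (squeezing) and on sufficiently large covariance inflation. Closeness to $\pi_t$ is known for nearly linear models on finite time intervals \cite{CMSV}.

There is a reason why these results need either a good initial guess or a contracting structure. For small noise and large $M$, a concentrated ensemble follows the extended Kalman filter, and that filter converges only locally \cite{BBJ,Picard,Krener}. It may settle on a wrong state while reporting a small covariance. This is the classical form of filter divergence.

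We show that a finite ensemble behaves differently. The gain depends on the ensemble covariance divided by $\eps^2$, whose sampling fluctuations do not vanish as $\eps\to0$. As long as the filter disagrees with the data, these fluctuations can move the ensemble mean along any curve on which the misfit decreases, and one such curve ends at the truth. Near the truth they act on the error only multiplicatively, so they do not destroy local stability. For detectable systems satisfying assumption (A) below, and for every sufficiently large fixed $M$, this has the following consequences.
\begin{enumerate}
\item The unmodified filters cannot stay overconfident. Counting only the times at which the spread is $O(\eps)$ and the mean is bounded, the long-run mean-square error is $O(\eps^2)$ (Theorem \ref{thm1}).
\item If the spread is controlled, the mean-square error decays exponentially to $O(\eps^2)$ from any initial ensemble. Detectability is also necessary for the estimate we obtain (Theorem \ref{thm2}). The unmodified filters are covered for the standard partially observed Lorenz models. Every other detectable system is covered once oversized ensembles are damped.
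\item In the same situation, the Gaussian with the mean and covariance of the ensemble approximates $\pi_t$ in total variation, as $t\to\infty$, $\eps\to0$ and $M\to\infty$ in this order (Theorem \ref{thm3}).
\item The extended Kalman filter does not have property (2), and the control of the spread cannot be omitted (Section \ref{sec:counter}).
\end{enumerate}
Detectability is far weaker than squeezing. It holds generically even for one scalar sensor, in any dimension.

Several of our tools are borrowed. Measuring the error in the inverse covariance is classical in Kalman filtering and is used for ensembles in \cite{MT}. Combining local stability with controllability is the usual route to synchronization by noise \cite{FGS}. We join a local and a global Lyapunov function as in the weak Harris theorem \cite{HMS}. The new ingredients are the steering argument of Lemma \ref{lem:recovery} and the Lyapunov function of Lemma \ref{lem:lyap}.

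The paper proceeds as follows. Section \ref{sec:algo} introduces the algorithms and assumptions, and Section \ref{sec:apriori} collects the a priori estimates. The main theorems are in Section \ref{sec:main} and the counterexamples in Section \ref{sec:counter}. Longer computations are deferred to the appendices.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean and Frobenius norms, $\mathbf 1$ for the vector of ones, and $N=M-1$. Both filters are equivariant under linear changes of coordinates, so from now on $Q$ and $C$ are identity matrices. The constants $c,\cC>0$ may change from line to line and depend only on $f$, $g$ and the moment order. A subscript $M$ allows further dependence on $M$, on the damping $\chi$ introduced below, and on the compact set under consideration. No constant depends on $\eps$, on time or on the initial state. We abbreviate $a\le\cC b$ by $a\lesssim b$, and $a\le \cC_Mb$ by $a\lesssim_M b$.

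\section{Filtering algorithms and assumptions}\label{sec:algo}
\noindent
The following is assumed throughout.
\begin{itemize}
\item[(A)] The maps $f$ and $g$ are smooth. Outside some ball, $f(x)=A_\infty x$ and $g(x)=G_\infty x$, where $A_\infty$ is a Hurwitz matrix. The matrix $Dg(x)$ has rank $p$ for every $x$.
\end{itemize}
A dissipative model takes this form after a cut-off outside its absorbing ball; the signal and the filter then both use the modified drift. Let $L\ge1$ be a Lipschitz constant for $f$ and $g$.

Denote by $\bar x$, $\bar f$, $\bar g$ the ensemble averages of $X^{(i)}$, $f(X^{(i)})$, $g(X^{(i)})$. Define the rescaled anomalies
\[
E=\frac{[X^{(i)}-\bar x]_{i=1}^M}{\eps\sqrt N},\qquad
F=\frac{[f(X^{(i)})-\bar f]_{i=1}^M}{\eps\sqrt N},\qquad
\Gamma=\frac{[g(X^{(i)})-\bar g]_{i=1}^M}{\eps\sqrt N},
\]
and put $P=EE^T$ and $K=E\Gamma^T$. Thus $\eps^2P$ is the ensemble covariance and $K$ is the usual gain. We consider
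\begin{equation}\label{filter}
\begin{aligned}
\dd X^{(i)}={}&f(X^{(i)})\dd t+\eps\,\dd W^{(i)}-\chi(\tr P)\,(X^{(i)}-\bar x)\dd t\\
&+K\Big(\dd Y+\kappa\eps\,\dd V^{(i)}-\big(\theta g(X^{(i)})+(1-\theta)\bar g\big)\dd t\Big),
\end{aligned}
\end{equation}
where $\kappa\in\{0,1\}$, $\theta=(1+\kappa)/2$, and the Brownian motions $W^{(i)},V^{(i)}$ are independent of each other and of $(X,Y)$. The function $\chi\ge0$ is smooth and bounded. For $\chi\equiv0$, equation \eqref{filter} is the EnKBF ($\kappa=1$) or the ETKBF ($\kappa=0$) of \cite{Lange}; we call these the \emph{unmodified} filters. We write $e=\bar x-X$ for the error and $w=1+\tr P$.

\subsection{Detectability}
Let $\phi_t$ be the flow of $f$. The system is called \emph{detectable} if, for all $x,x',v\in\R^d$,
\begin{itemize}
\item[(D1)] $g(\phi_tx)=g(\phi_tx')$ for all $t\ge0$ implies $\phi_tx-\phi_tx'\to0$;
\item[(D2)] $Dg(\phi_tx)D\phi_t(x)v=0$ for all $t\ge0$ implies $D\phi_t(x)v\to0$.
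\end{itemize}
For linear systems both conditions reduce to the usual definition.

Takens' theorem \cite{Takens} states that for a generic pair $(f,g)$ on a compact $d$-dimensional manifold, with $g$ scalar, the map $x\mapsto(g(\phi_jx))_{0\le j\le2d}$ is an embedding. Apply it on a torus containing an absorbing ellipsoid. It follows that every system satisfying (A) with $p=1$ becomes detectable after an arbitrarily $C^2$-small perturbation of compact support.

\subsection{Control of the spread}
We say that the \emph{spread is controlled} in either of the following cases.
\begin{itemize}
\item[(S1)] $\chi\equiv0$, and there are a positive definite $\Pi_0$ and a matrix $K_0$ such that, for all $x,x'$,
\[
\big\langle\Pi_0(x-x'),\,f(x)-f(x')-K_0(g(x)-g(x'))\big\rangle\le-|x-x'|^2.
\]
\item[(S2)] For some $n\ge n_0$, we have $\chi=0$ on $[0,n]$ and $\chi=L+1$ on $[2n,\infty)$. Here $n_0$ is the constant of Lemma \ref{lem:lyap}.
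\end{itemize}
Condition (S1) says that some constant-gain observer is contracting, and it implies detectability. The filter does not use $\Pi_0$ or $K_0$. Condition (S2) puts no restriction on the system. It only shrinks the ensemble when $\tr P$ exceeds an arbitrarily high level, which is where the estimates of \cite{Lange} are stopped.

For $g(x)=Gx$, condition (S1) holds as soon as $\langle v,Df(x)v\rangle\le-c|v|^2$ for all $x$ and all $v\in\ker G$; take $K_0$ to be a large multiple of $G^T$. This covers Lorenz-63 with its first component observed, and Lorenz-96 with two of every three components observed, in the coordinates of \cite{SW}. Indeed, in both models the nonlinear part $b$ satisfies $\langle v,Db\,v\rangle=0$ on $\ker G$. It also grows at most linearly in the unobserved variables $x''$ when the observed variables $x'$ are bounded. The inequality therefore survives a cut-off $\rho_1(x')\rho_2(x'')b$ for which $(1+|x''|)|\nabla\rho_2|$ is small enough.

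\subsection{Well-posedness and the zero noise limit}
The process $Z=(X,\bar x,E)$ takes values in $\cZ=\R^d\times\R^d\times\{E:E\mathbf 1=0\}$. Let $\dd B$ be the $d\times M$ matrix with columns $\dd W^{(i)}+\kappa K\dd V^{(i)}$. These columns are uncorrelated and have covariance $\Sigma\,\dd t$, where $\Sigma=I+\kappa KK^T$. With $\bar W,\bar V$ the averages of $W^{(i)},V^{(i)}$, we have
\begin{align}
\dd\bar x&=\big(\bar f+K(g(X)-\bar g)\big)\dd t+\eps\big(\dd\bar W+K\dd V+\kappa K\dd\bar V\big),\label{mean}\\
\dd E&=(F-\theta K\Gamma-\chi E)\dd t+N^{-1/2}\,\dd B\,(I-\mathbf 1\mathbf 1^T/M),\label{anom}\\
\dd P&=(FE^T+EF^T+I-KK^T-2\chi P)\dd t+\dd\cM,\label{cov}
\end{align}
where $\dd\cM=N^{-1/2}(\dd B\,E^T+E\,\dd B^T)$. Since $E\mathbf 1=0$, the local martingale $\cM$ has zero covariation with $(X,\bar x)$. For symmetric $S$,
\begin{equation}\label{qv}
\tr(S\,\dd\cM)^2=\tfrac4N\tr(S\Sigma SP)\,\dd t .
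\end{equation}

The columns of $F$ are obtained by centring the vectors $\int_0^1Df(\bar x+u\eps\sqrt NE_i)E_i\,\dd u$, and similarly for $\Gamma$. Hence $|F|,|\Gamma|\le L|E|$, and the coefficients of the equation for $Z$ are smooth in $(\eps,Z)\in[0,1]\times\cZ$, \emph{including at $\eps=0$}. Note that the noise in \eqref{anom} does not carry a factor $\eps$.

Let $\cL$ and $\cP_t$ denote the generator and the semigroup of $Z$. By \eqref{cov} we have $\cL\tr P\le2L\tr P+d$, and while $\tr P$ is bounded the coefficients grow linearly. So, as in \cite{Lange}, there is no explosion. Consequently $Z$ depends continuously in probability, locally uniformly in time, on its initial state $z$ and on $\eps\in[0,1]$.

\section{A priori estimates}\label{sec:apriori}

\subsection{Lyapunov functions}
\begin{lemma}\label{lem:lyap}
Assume (D2). There is $n_0$ such that for every $\bar q\ge1$ there are constants $\gamma,m,M_0>0$ with the following property. Let $M\ge M_0$, $\eps\in(0,1]$, and let $\chi$ vanish on $[0,n_0]$. Then there is a smooth function $\cV$ on $\cZ$ such that, for $1\le q\le\bar q$,
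\begin{gather}
(|e|^2+\eps^2)w\le\cV\lesssim(|e|^2+\eps^2)w^{d+6},\label{V1}\\
\cL\cV^q\le(-2\gamma+\cC_M\cV^{1/2})\cV^q+\cC\eps^{2q},\label{V2}\\
\cL\cV^q\le-\gamma\cV^q+\cC_M(w+|X|^2)^m.\label{V3}
\end{gather}
If the spread is controlled, then, after enlarging $M_0$, there is also a function $\cW$ with
\begin{equation}\label{W}
\cV^{\bar q}+w+|X|^2\lesssim_M\cW\lesssim_M(1+|Z|)^{2m},\qquad
\cP_t\cW\le e^{-c_Mt}\cW+b_M,
\end{equation}
where $b_M$ is a constant. The value of $M_0$ does not depend on the level $n$ in (S2).
\end{lemma}
\noindent
The proof is given in Appendix \ref{app:lyap}.

\subsection{Recovery by sampling noise}
\begin{lemma}\label{lem:recovery}
Assume (D1) and let $M\ge2$. For every compact $\cK\subset\cZ$ and every $\varrho>0$ there are $\tau,\alpha,\eps_0>0$ such that
\[
\Prob_z\big[|e_t|+|E_t|<\varrho\text{ for some }t\le\tau\big]\ge\alpha
\qquad\text{for all }z\in\cK,\ \eps\le\eps_0 .
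\]
\end{lemma}
\begin{proof}
Fix $z$ and first let $\eps=0$. Then $X_t=\phi_tX_0$ and
\begin{equation}\label{control}
\tfrac{\dd}{\dd t}\bar x=f(\bar x)+EE^TDg(\bar x)^T\big(g(X_t)-g(\bar x)\big).
\end{equation}

\emph{Step 1: steering.} We regard $E$ as a control in \eqref{control}. We claim that some bounded, piecewise continuous control achieves $|e_T|<\varrho/2$ at some time $T>0$.

Start with $E=0$. If $g(\bar x_t)=g(X_t)$ for all $t$, the claim follows from (D1). Otherwise there is a time $t_0$ at which $r_0:=g(\bar x_{t_0})-y\ne0$, where $y=g(X_{t_0})$.

By (A), the matrix $h=Dg^T(Dg\,Dg^T)^{-1}$ is smooth and bounded. Let $\Theta(v,x)$ be the time-one map of the vector field $h(\cdot)v$, applied to $x$. Then $g(\Theta(v,x))=g(x)+v$ and $\Theta(0,x)=x$. With $\ell(u)=(1-u)\bar x_{t_0}+uX_{t_0}$, define
\[
\xi(u)=\Theta\big(y+(1-u)r_0-g(\ell(u)),\,\ell(u)\big),\qquad 0\le u\le1 .
\]
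This smooth curve joins $\bar x_{t_0}$ to $X_{t_0}$ and satisfies $g(\xi(u))=y+(1-u)r_0$. Hence
\[
\big\langle\xi',\,Dg(\xi)^T(y-g(\xi))\big\rangle=(1-u)|r_0|^2 .
\]
For $u<1$ put $a(u)=\xi'(u)/(\sqrt{1-u}\,|r_0|)$. Then $\xi$ solves
\begin{equation}\label{curve}
\xi'=aa^TDg(\xi)^T(y-g(\xi)).
\end{equation}
Choose $u_1<1$ with $|\xi(u_1)-X_{t_0}|<\varrho/4$, and a unit vector $\omega\in\R^M$ orthogonal to $\mathbf 1$. At time $t=t_0+u/j$, for $0\le u\le u_1$, use the control $E=\sqrt j\,a(u)\omega^T$. In the variable $u$, equation \eqref{control} converges to \eqref{curve} as $j\to\infty$. The claim follows for large $j$.

\emph{Step 2: the noise realizes the control.} The solution of \eqref{control} depends continuously on a bounded control in the $L^2$ norm. We may therefore take the control to be smooth, to start at $E_0$, and to end at $0$. In \eqref{anom} the Brownian motions $W^{(i)}$ enter additively and span $\{E:E\mathbf 1=0\}$. So every such path, together with the solution of \eqref{control}, is a trajectory of the control system associated with $Z$. By the Stroock--Varadhan support theorem \cite{SV}, every tube around a controlled trajectory has positive probability. Thus $\Prob_z[|e_T|+|E_T|<\varrho]>0$.

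\emph{Step 3: uniformity.} For fixed $T$, this probability is lower semicontinuous in $(z,\eps)$. Cover $\cK\times\{0\}$ by finitely many open sets on each of which it is bounded below, with the corresponding $T$.
\end{proof}

\subsection{Contraction}
Let $r=(\gamma/\cC_M)^2$, with the constants of \eqref{V2}. Then
\begin{equation}\label{local}
\cL\cV^q\le-\gamma\cV^q+\cC\eps^{2q}\quad\text{on }\{\cV\le r\},\qquad1\le q\le\bar q .
\end{equation}

\begin{lemma}\label{lem:contr}
In the setting of Lemma \ref{lem:lyap}, assume also (D1). Let $1\le q\le\bar q/2$ and $U=\min(\cV,r)^q$. Then $\cP_tU\le U+\cC\eps^{2q}t$ on $\cZ$. For every compact $\cK$ there are $\alpha\in(0,1)$, $\tau_0\ge1$ and $\eps_0>0$ such that
\[
\cP_\tau U\le(1-\alpha)U+\cC_M\tau\eps^{2q}\quad\text{on }\cK,\qquad\text{for }\tau\ge\tau_0,\ \eps\le\eps_0 .
\]
\end{lemma}
\begin{proof}
By \eqref{local} and Tanaka's formula, $U(Z_t)-\cC\eps^{2q}t$ and $U(Z_t)^2-\cC\eps^{4q}t$ are supermartingales. This gives the first assertion. It also gives the second whenever $u_0:=U(z)\le\cC_0\eps^{2q}$, for any fixed $\cC_0$.

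Now let $u_0>\cC_0\eps^{2q}$, and let $\sigma$ be the first time at which $U\le u_0/2$. We claim that $\Prob_z[\sigma\le\tau_0]\ge\alpha_0$ for some $\tau_0,\alpha_0>0$, uniformly in $z\in\cK$ and small $\eps$.

If $u_0\ge r^q/4$, this follows from Lemma \ref{lem:recovery} and \eqref{V1}. If $u_0<r^q/4$, let $\sigma'$ be the exit time of $\cV^q$ from $(u_0/2,r^q)$. For $\cC_0$ large, \eqref{local} gives $\cL\cV^q\le-\gamma u_0/4$ before $\sigma'$. Hence $\E\sigma'\le4/\gamma$, and the exit is at the upper end with probability at most $1/4$. So $\Prob_z[\sigma\le16/\gamma]\ge1/2$, and the claim is proved.

Put $\tilde U=U(Z_{\sigma\wedge\tau})$ and take expectations in the identity
\[
\tilde U=u_0+\frac{\tilde U^2-u_0^2}{2u_0}-\frac{(\tilde U-u_0)^2}{2u_0}.
\]
This yields $\E\tilde U\le u_0+\cC\tau\eps^{4q}/u_0-\alpha_0u_0/8$. Finally, $\cP_\tau U\le\E\tilde U+\cC\tau\eps^{2q}$ and $\eps^{4q}/u_0\lesssim\eps^{2q}$.
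\end{proof}

\section{Global-in-time accuracy}\label{sec:main}
\noindent
All three theorems hold for both $\kappa=0$ and $\kappa=1$. The first concerns the unmodified filters and assumes nothing about the spread.

\begin{theorem}\label{thm1}
Let the system be detectable, $\chi\equiv0$ and $q\ge1$. There is $M_0$ such that for all $M\ge M_0$ and $R>0$ there are $\eps_0,\cC_M>0$ with
\[
\int_0^T\E\Big[|e_t|^{2q}\,1_{\{\tr P_t\le R,\ |\bar x_t|\le R\}}\Big]\dd t\le\cC_M\big(1+|X_0|^{2q}+\eps^{2q}T\big)
\]
for all $\eps\le\eps_0$, all $T>0$, all $X_0\in\R^d$ and every initial ensemble.
\end{theorem}
\begin{proof}
Since $f(x)-A_\infty x$ is bounded, variation of constants gives
\[
|X_t|\le\cC e^{-ct}|X_0|+R'/2+\eps|O_t|
\]
for a constant $R'\ge1$ and a stable Ornstein--Uhlenbeck process $O$ started at $0$. Hence
\[
\E\big[|X_t|^{2q}1_{\{|X_t|>R'\}}\big]\lesssim e^{-ct}|X_0|^{2q}+\eps^{2q}.
\]
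This bounds the contribution of the event $\{|X_t|>R'\}$.

Let $\cK=\{|X|\le R',\,|\bar x|\le R,\,\tr P\le R\}$ and $\bar q=2q$. With $\tau=\tau_0$, Lemma \ref{lem:contr} gives
\[
\alpha U1_{\cK}\le U-\cP_\tau U+\cC_M\eps^{2q}\quad\text{on all of }\cZ.
\]
Evaluate this at $Z_t$, take expectations and integrate over $[0,T]$. Since $0\le U\le r^q$,
\[
\alpha\int_0^T\E[(U1_\cK)(Z_t)]\,\dd t\le\tau r^q+\cC_M\eps^{2q}T .
\]
On $\cK$ we have $|e|^{2q}\lesssim_MU$ by \eqref{V1}, which completes the proof.
\end{proof}

So in the long run the filter is accurate unless its own spread or mean signals a failure. Controlling the spread removes this alternative.

\begin{theorem}\label{thm2}
Let the system be detectable, let the spread be controlled, and let $q\ge1$. There are $M_0$ and $m$ such that for every $M\ge M_0$ there are $\eps_0,c_M,\cC_M>0$ with
\begin{equation}\label{main}
\E_z|e_t|^{2q}\le\cC_M(1+|z|)^m\big(|e_0|^2+\eps^2\big)^qe^{-c_Mt}+\cC_M\eps^{2q}
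\end{equation}
for all $\eps\le\eps_0$, $t\ge0$ and $z\in\cZ$. Conversely, if \eqref{main} holds with $q=1$ for some $M$ and some $\chi$, then the system is detectable.
\end{theorem}
\noindent
An initial ensemble with spread of order one has $|z|=O(1/\eps)$. Its error therefore reaches the noise level after a time $O(\log(1/\eps))$.

\begin{proof}
Take $\bar q=4q$ and $U=\min(\cV,r)^{2q}$. By \eqref{V1} and \eqref{W}, the sets $\{\cW\le4b_M\}$ lie in a compact set $\cK$ that does not depend on $\eps$. Choose $\alpha$ and $\tau$ as in Lemma \ref{lem:contr}, with $\tau$ so large that $\cP_\tau\cW\le\cW/2+b_M$. Put
\[
\beta=\frac{\alpha}{6b_M},\qquad\Psi=\sqrt{U(1+\beta\cW)} .
\]
By the Cauchy--Schwarz inequality, $(\cP_\tau\Psi)^2\le\cP_\tau U\cdot(1+\beta\cP_\tau\cW)$. Where $\cW\le4b_M$, this is at most
\[
\big((1-\alpha)U+\cC_M\eps^{4q}\big)(1+\alpha/2).
\]
Where $\cW>4b_M$, it is at most
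\[
(U+\cC_M\eps^{4q})\big(1+\tfrac34\beta\cW\big)\le(U+\cC_M\eps^{4q})\,\frac{1+3\beta b_M}{1+4\beta b_M}\,(1+\beta\cW).
\]
So there is $\vartheta<1$, independent of $\eps$, with $\cP_\tau\Psi\le\vartheta\Psi+\cC_M\eps^{2q}\cW^{1/2}$ on $\cZ$.

We iterate this inequality, using
\[
\cP_t\cW^{1/2}\le e^{-c_Mt/2}\cW^{1/2}+b_M^{1/2},\qquad
\cP_s\Psi\lesssim_M(U+\eps^{4q})^{1/2}\cW^{1/2}\quad(s\le\tau).
\]
Since $\cV^q\lesssim_M\Psi$, we obtain
\begin{equation}\label{mainV}
\cP_t\cV^q\lesssim_M e^{-c_Mt}\,\cW^{1/2}(\cV^q+\eps^{2q})+\eps^{2q}.
\end{equation}
By \eqref{V1} and \eqref{W} this implies \eqref{main}, with a larger $m$.

For the converse, Fatou's lemma extends \eqref{main} to $\eps=0$. If $x$ and $x'$ have the same output, then $X_t=\phi_tx$ and $\bar x_t=\phi_tx'$ solve \eqref{control} whatever $E$ is. This gives (D1).

Next let $v_t=D\phi_t(x)v$ satisfy $H_tv_t\equiv0$, where $H_t=Dg(\phi_tx)$. Start from $z=(x,x+hv,0)$ and let $h\to0$. By \eqref{control}, $e_t/h$ converges in probability to the solution of
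\[
\dot\zeta=\big(Df(\phi_tx)-P_tH_t^TH_t\big)\zeta,\qquad\zeta_0=v.
\]
That solution is $v_t$. Fatou's lemma and \eqref{main} now give $v_t\to0$, which is (D2).
\end{proof}

Although the filters are not exact, after the recovery they reproduce the whole conditional law to leading order.

\begin{theorem}\label{thm3}
Let the system be detectable and let the spread be controlled. For any law of $X_0$ and any deterministic initial ensembles,
\[
\lim_{M\to\infty}\ \limsup_{\eps\to0}\ \limsup_{t\to\infty}\ \E\,\big\|\pi_t-\cN(\bar x_t,\eps^2P_t)\big\|_{\rm TV}=0 .
\]
\end{theorem}
\noindent
The proof is given in Appendix \ref{app:opt}. It also shows that under (S2) the damping is rarely active: by \eqref{tight}, its long-run probability of being active is at most $\cC/n$ as $\eps\to0$.

\section{Counterexamples}\label{sec:counter}
\noindent
The first example shows that the sampling noise is responsible for Theorem \ref{thm2}. The noise-free extended Kalman filter is \eqref{mean} and \eqref{cov} with $\eps=0$, $\chi=0$ and $\cM$ deleted.

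\begin{proposition}\label{prop:ekf}
There is a system with $d=2$, $p=1$ and linear $g$, satisfying (A) and (S1), with the following properties for the signal started at the equilibrium $X_0=0$.
\begin{enumerate}
\item The noise-free extended Kalman filter has an exponentially stable equilibrium $(x_*,P_*)$ with $|x_*|\ge1$.
\item For $M\ge3$, the unmodified filters started with $\bar x_0=x_*$ and $P_0=P_*$ satisfy
\[
\liminf_{\eps\to0}\Prob\big[|e_t|\ge\tfrac12\text{ for all }t\le e^{cM}\big]\ge1-\cC e^{-cM}.
\]
\end{enumerate}
\end{proposition}

The second example shows that the control of the spread cannot be dropped from Theorem \ref{thm2}, and hence that the restriction on $\tr P_t$ in Theorem \ref{thm1} is needed.

\begin{proposition}\label{prop:spread}
There is a detectable system with $d=2$ and $p=1$, satisfying (A), with the following property. For every $M$ divisible by $4$ there are an initial state and an initial ensemble, both independent of $\eps$, for which the unmodified ETKBF satisfies
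\[
\lim_{\eps\to0}\Prob\big[|e_t|\ge2\text{ for all }t\le1/\eps\big]=1 .
\]
\end{proposition}
\noindent
Both propositions are proved in Appendix \ref{app:counter}.

The rank condition in (A) cannot simply be removed either. Let $d=p=1$, let $f$ have stable simple zeros at $\pm1$, and let $g'>0$ except that $g'(-1)=0$. This system is detectable. But $X=1$, $\bar x=-1$ is a rest point of \eqref{control} for every $E$, so \eqref{main} fails.

\section{Discussion and Conclusion}
\noindent
Within the class (A), and with the spread controlled, the condition for global-in-time accuracy of the EnKBF and the ETKBF is detectability. The filters need no inflation, no good initial guess and no auxiliary observer.

Sampling error, which is usually treated as a defect, has two opposite effects here. It must be small for local stability and for closeness to the optimal filter. It must also be present, because it is what leads the filter out of a wrong state. Proposition \ref{prop:ekf} shows that this tension is real: a larger ensemble may need exponentially longer to recover.

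The results have clear limits. They concern small noise, finite dimension and continuous time. The threshold $M_0$ depends on the model and its dimension, so they do not contain the infinite-dimensional theorems of \cite{BB,SW}. The rate $c_M$ comes from a compactness argument and we have no quantitative lower bound for it. It would be of interest to find the order of $c_M$, and to carry the argument over to the discrete-time filters of \cite{Lange}.

\appendix
\section{Lyapunov estimates}\label{app:lyap}

\subsection{A metric from detectability}
\begin{lemma}\label{lem:metric}
Under (D2) there are $\lambda,\beta>0$ and a smooth symmetric matrix field $\Pi\ge I$, constant outside a ball, such that
\begin{equation}\label{metric}
D\Pi[f]+\Pi\,Df+Df^T\Pi\le-\lambda\Pi+\beta\,Dg^TDg\quad\text{on }\R^d.
\end{equation}
\end{lemma}
\begin{proof}
Write $v_t=D\phi_t(x)v$ and $o_t=Dg(\phi_tx)v_t$. Add to $\R^d$ a fixed point $\infty$, at which $v_t=e^{tA_\infty}v$ and $o_t=G_\infty v_t$. By (A), $v_t$ and $o_t$ are continuous on the resulting compact base, and (D2) also holds at $\infty$.

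Let $\mathcal U_j$ be the compact set of pairs $(x,v)$ with $|v|=1$ and $o\equiv0$ on $[0,j]$. Every point of $\bigcap_j\mathcal U_j$ has a time $t\ge1$ with $|v_t|<1/2$. By compactness there is $T_1$ such that, on a neighbourhood of this intersection, such a time can be found in $[1,T_1]$. That neighbourhood contains $\mathcal U_{T_2}$ for some $T_2\ge T_1$.

If $o\equiv0$ on $[0,T]$, we can therefore halve $|v|$ repeatedly until less than time $T_2$ remains. This gives
\[
|v_T|\le e^{LT_2}\,2^{-(T-T_2)/T_1}|v|\le|v|/2
\]
for a fixed large $T$. Consequently $\int_0^T|o_t|^2\dd t$ is bounded below on the compact set where $|v|=1$ and $|v_T|^2\ge1/2$. So for some $\beta_0$ and all $x,v$,
\begin{equation}\label{finite}
|v_T|^2\le\tfrac12|v|^2+\beta_0\int_0^T|o_t|^2\dd t .
\end{equation}

Define
\[
v^T\Pi(x)v=\int_0^T\Big[\big(1-\tfrac s{2T}\big)|v_{-s}|^2+\beta_0(T-s)|o_{-s}|^2\Big]\dd s .
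\]
This field is smooth, uniformly positive, and constant outside a ball. Its derivative along $(\phi_tx,v_t)$ at $t=0$ equals
\[
\Big(|v|^2-\tfrac12|v_{-T}|^2-\beta_0\int_0^T|o_{-s}|^2\dd s\Big)-\frac1{2T}\int_0^T|v_{-s}|^2\dd s+\beta_0T|Dg(x)v|^2 .
\]
The bracket is nonpositive by \eqref{finite}, and the middle term is at most $-\lambda v^T\Pi v$ for some $\lambda>0$. Multiplying $\Pi$ by a constant gives $\Pi\ge I$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:lyap}}
Let $\delta=1/(8L)$, $R=(P+\delta I)^{-1}$ and $\zeta=Re$. For constants $a,b\ge1$ and $\eta\in(0,1]$ to be chosen, set
\begin{gather*}
\sv=e^TRe,\qquad\tv=\sv+b\eps^2,\qquad\sfs=\tr(\Pi(\bar x)P),\qquad\sfl=\log\det(I+P/\delta),\\
\cV=\tv\,(\sfs+a)^6\,e^{\eta\sfl}.
\end{gather*}
Since $w^{-1}I\le R\le\delta^{-1}I$ and $\sfs+a\ge w$, we have \eqref{V1}, as well as
\[
\cV\ge w^6\tv,\qquad|e|^2\le w\sv,\qquad\sv/w\le|\zeta|^2\le\sv/\delta .
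\]

Put $A=Df(\bar x)$ and $H=Dg(\bar x)$. The linearization errors are
\[
\rho_F=F-AE,\quad\rho_\Gamma=\Gamma-HE,\quad\rho_f=\bar f-f(X)-Ae,\quad\rho_g=\bar g-g(X)-He .
\]
Choose $R_1$ such that $f$ and $g$ are linear and $\Pi$ is constant for $|x|\ge R_1$. Define
\begin{gather*}
\sk=\tr\big(R(I+KK^T)\big),\\
\Delta=w^2(|\rho_F|+|\rho_\Gamma|)+w(|\rho_f|+|\rho_g|)\,\tv^{-1/2}+1_{\{|\bar x|\le R_1\}}(w|e|+\eps^2w^2).
\end{gather*}
We use repeatedly that $|K|,|PH^T|\le Lw$, that $|K-PH^T|\le w^{1/2}|\rho_\Gamma|$, and that $\zeta^T(I+KK^T)\zeta\le\sk\sv$. We write $\langle\cdot\rangle$ for the time derivative of the quadratic variation. In Steps 1--3 the constants do not depend on $a$, $b$ or $\eta$.

\emph{Step 1: the error.} The drift of $e$ is $(A-KH)e+\rho_f-K\rho_g$, and its diffusion matrix is at most $2\eps^2(I+KK^T)$. In the first-order terms of $\cL\sv$, first drop the errors $\rho$ and replace $K$ by $PH^T$. Using $e=P\zeta+\delta\zeta$, we get
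\begin{equation}\label{key}
\begin{aligned}
&2\zeta^T(A-PH^TH)e-\zeta^T\big(AP+PA^T+I-PH^THP-2\chi P\big)\zeta\\
&\quad=-|\zeta|^2+2\delta\,\zeta^TA\zeta+\delta^2|H\zeta|^2-|He|^2+2\chi\,\zeta^TP\zeta
\ \le\ -\frac{\sv}{2w}+2\chi\sv .
\end{aligned}
\end{equation}
The terms we dropped are bounded by
\[
\cC\sv w^{3/2}(|\rho_F|+|\rho_\Gamma|)+\cC\sv^{1/2}w(|\rho_f|+|\rho_g|)\lesssim\tv\Delta .
\]
The It\^o term coming from $e$ is at most $2\eps^2\sk$. The one coming from $P$ is $\zeta^T\dd\cM\,R\,\dd\cM\,\zeta/\dd t$, which equals
\[
\frac1N\Big(2\zeta^T\Sigma RP\zeta+\tr(RP)\,\zeta^T\Sigma\zeta+\tr(R\Sigma)\,\zeta^TP\zeta\Big)\le\frac{d+3}N\,\sk\sv .
\]
By \eqref{qv}, $\langle\sv\rangle\le4\sk\sv^2/N+8\eps^2\sk\sv$. Therefore
\[
\cL\log\tv\le-\frac{\sv}{2w\tv}+2\chi+\cC\Big(\frac1N+\frac1b\Big)\sk+\cC\Delta,\qquad
\langle\log\tv\rangle\lesssim\Big(\frac1N+\frac1b\Big)\sk .
\]

\emph{Step 2: the determinant.} By concavity of $\log\det$, together with \eqref{cov} and \eqref{qv},
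\begin{gather*}
\cL\sfl\le2\tr(APR)+2\tr R-\sk+\cC\Delta\le\cC_1-\sk+\cC\Delta,\\
\langle\sfl\rangle=\tfrac4N\tr(\Sigma RPR)\le4\sk/N .
\end{gather*}

\emph{Step 3: the weighted trace.} We have $|\bar f-f(\bar x)|+|\bar g-g(\bar x)|\lesssim\eps^2w$. So the drift of $\bar x$ is $f(\bar x)+O(w|e|+\eps^2w^2)$, and its diffusion matrix is $O(\eps^2w^2)$. By \eqref{metric},
\[
\cL\sfs\le-\lambda\sfs+\beta\tr(HPH^T)+\tr\Pi-|K|^2-2\chi\sfs+\cC w\Delta .
\]
Here $\tr(HPH^T)\lesssim|K|+w^{1/2}|\rho_\Gamma|$. After enlarging $\cC_1\ge1$, we obtain
\begin{equation}\label{trace}
\cL\sfs\le\cC_1-\lambda\sfs-2\chi\sfs+\cC w\Delta .
\end{equation}
Since $\tr\Sigma\le w\sk$, formula \eqref{qv} gives $\langle\sfs\rangle\lesssim w^2(\sk/N+\Delta)$.

\emph{Step 4: choice of the constants.} We have $\cL\cV^q=q\cV^q\big(\cL\log\cV+\frac q2\langle\log\cV\rangle\big)$. By Steps 1--3, the bracket is at most
\[
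\Big[-\frac{\sv}{2w\tv}+6\,\frac{\cC_1-\lambda\sfs}{\sfs+a}\Big]+\eta\cC_1+2\chi\Big(1-\frac{6\sfs}{\sfs+a}\Big)+\Big(\frac{\cC_2}N+\frac{\cC_2}b-\eta\Big)\sk+\cC\Delta .
\]
Choose
\[
s_0=\frac{2\cC_1}\lambda,\qquad n_0=a=48\,\cC_1(1+s_0),\qquad\gamma=\frac{2\cC_1}{s_0+a},\qquad\eta=\frac\gamma{\cC_1}.
\]
Then take $b$ and $M_0$ so large that the coefficient of $\sk$ is nonpositive. The term with $\chi$ is nonpositive, because $\chi>0$ forces $\sfs\ge\tr P>a$. For the square bracket there are three cases.
\begin{itemize}
\item If $\sfs\ge s_0$, it is at most $-3\lambda s_0/(s_0+a)=-3\gamma$.
\item If $\sfs<s_0$ and $\sv\ge b\eps^2$, it is at most $-\frac1{4(1+s_0)}+\frac1{8(1+s_0)}\le-3\gamma$.
\item Otherwise it is bounded above by a constant, and $\cV\lesssim\eps^2$.
\end{itemize}
Altogether,
\begin{equation}\label{master}
\cL\cV^q\le(-2\gamma+\cC\Delta)\cV^q+\cC\eps^{2q}.
\end{equation}

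\emph{Step 5: the two regimes.} Taylor's formula gives
\[
|\rho_F|+|\rho_\Gamma|\lesssim_M\eps w,\qquad|\rho_f|+|\rho_g|\lesssim|e|^2+\eps^2w\lesssim w\tv .
\]
So $\Delta\lesssim_Mw^3\tv^{1/2}\le\cV^{1/2}$, and \eqref{V2} follows.

Suppose now that $|e|\ge\cC_M(w+|X|^2)^{3/2}$, with $\cC_M$ large. Then $|\bar x|>R_1+\sqrt N|E|$, so all members lie in the region where $f$ and $g$ are linear. Thus $\rho_F=0$ and $\rho_\Gamma=0$, while $\rho_f$ and $\rho_g$ are bounded. Hence $\Delta\lesssim w^{3/2}/|e|$, and $\cC\Delta\le\gamma$ in \eqref{master}. On the complementary set, $\cV\lesssim_M(w+|X|^2)^{d+9}$. Together with \eqref{V2}, this proves \eqref{V3} with $m=(d+9)(\bar q+1)$.

\emph{Step 6: the function $\cW$.} Under (S1), sum the defining inequality over all pairs of members. This gives $\tr(\Pi_0(F-K_0\Gamma)E^T)\le-\tr P$, where $\Gamma E^T=K^T$. Under (S2), put $\Pi_0=I$ and use $\tr(FE^T)\le L\tr P$. In both cases $u=1+\tr(\Pi_0P)$ satisfies, by \eqref{cov} and \eqref{qv},
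\[
\cL u\le-cu+\cC_M-c|K|^2,\qquad\langle u\rangle\lesssim(1+|K|^2)\,u/N .
\]
So $\cL u^m\le-cu^m+\cC_M$ once $N$ exceeds a bound that does not depend on $n$. The same inequality holds for $u_X=1+X^TSX$, where $SA_\infty+A_\infty^TS=-I$.

By \eqref{V3}, the function $\cW=\cV^{\bar q}+\cC_M(u^m+u_X^m)$, with $\cC_M$ large, satisfies $\cL\cW\le-c_M\cW+\cC_M'$. This proves \eqref{W}. \qed

\section{Proof of Theorem \ref{thm3}}\label{app:opt}
\noindent
\emph{Step 1: tightness, uniformly in $M$.} Take $\bar q=6$ and condition on $X_0$. By \eqref{mainV}, $\limsup_t\E\cV(Z_t)^{3/2}\lesssim_M\eps^3$. Inserting this into \eqref{V2} with $q=1$ gives $\limsup_t\E\cV(Z_t)\le\cC\eps^2+\cC_M\eps^3$. Markov's inequality and the reverse Fatou lemma yield, without conditioning,
\begin{equation}\label{tight}
\limsup_{\eps\to0}\limsup_{t\to\infty}\Prob[\cV(Z_t)>\Lambda\eps^2]\le\cC/\Lambda ,
\end{equation}
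where $\cC$ does not depend on $M$.

Fix $\Lambda$ and $T\ge1$, and let $t_0=t-T$. Let $\mathcal F$ be generated by $X_0$ and all the noises up to time $t_0$. We condition on $\mathcal F$, write $x=X_{t_0}$, and work on the event $\{\cV(Z_{t_0})\le\Lambda\eps^2\}$. On this event $|e_{t_0}|^2\le\Lambda\eps^2$ and $\tr P_{t_0}\le\Lambda$. For $0\le s\le T$, put $A_s=Df(\phi_sx)$, $H_s=Dg(\phi_sx)$ and
\[
u_s=\frac{X_{t_0+s}-\phi_sx}\eps,\qquad\mu_s=\frac{\bar x_{t_0+s}-\phi_sx}\eps,\qquad
\dd y_s=\frac{\dd Y_{t_0+s}-g(\phi_sx)\dd s}\eps ,\quad y_0=0.
\]
All estimates below are uniform in $x$ and over this event.

\emph{Step 2: the optimal filter given the past.} Compare $(u,y)$ with the linear model
\[
\dd u=A_su\,\dd s+\dd W,\qquad\dd y=H_su\,\dd s+\dd V,\qquad u_0=0 .
\]
The drifts differ by $O(\eps|u|^2)$. By Girsanov's theorem and Pinsker's inequality, the two laws on $[0,T]$ are at total variation distance $O_T(\eps)$.

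Let $(\hat\mu,\hat P)$ be the Kalman-Bucy filter of the linear model, started at $(0,0)$ and regarded as a functional of $y$. The expected total variation distance between two conditional laws is at most twice the distance between the joint laws. Hence
\begin{equation}\label{genie}
\E\big\|\mathrm{Law}(u_T\mid\mathcal F,y)-\cN(\hat\mu_T,\hat P_T)\big\|_{\rm TV}=O_T(\eps).
\end{equation}

\emph{Step 3: the ensemble.} Let $(\mu^*,P^*)$ start from $(\mu_0,P_{t_0})$ and solve
\begin{align*}
\dd\mu^*&=A_s\mu^*\dd s+P^*H_s^T(\dd y-H_s\mu^*\dd s),\\
\dot P^*&=A_sP^*+P^*A_s^T+I-P^*H_s^TH_sP^*-2\chi(\tr P^*)P^* .
\end{align*}
Stop when $(u,\mu,P)$ leaves a large bounded set. Up to that time, \eqref{mean}, \eqref{cov} and Taylor's formula show that $(\mu_s,P_{t_0+s})$ solves the same equations, apart from drifts of size $\cC_M\eps$ and martingales of quadratic variation $O(\cC_M\eps^2+1/M)$. By Doob's and Gronwall's inequalities,
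\[
(\mu_T,P_t)-(\mu_T^*,P_T^*)\to0\quad\text{in probability, as }\eps\to0\text{ and then }M\to\infty .
\]

\emph{Step 4: forgetting.} The computation \eqref{trace}, with $\Delta=0$, applies to $\tr(\Pi(\phi_sx)P^*_s)$ and to $\tr(\Pi(\phi_sx)\hat P_s)$. So both $P^*$ and $\hat P$ are bounded in terms of $\Lambda$. After a time $T_\Lambda$ their traces are at most $s_0<n_0$, and the damping is switched off.

By \eqref{key}, the propagators of $A_s-P^*H_s^TH_s$ and $A_s-\hat PH_s^TH_s$ then decay exponentially. After $T_\Lambda$, the difference $D=P^*-\hat P$ solves
\[
\dot D=(A_s-P^*H_s^TH_s)D+D(A_s-\hat PH_s^TH_s)^T ,
\]
so $|D_s|\le\cC_\Lambda e^{-cs}$. Moreover,
\[
\dd(\mu^*-\hat\mu)=(A_s-P^*H_s^TH_s)(\mu^*-\hat\mu)\dd s+DH_s^T(\dd y-H_s\hat\mu\,\dd s).
\]
In the linear model the last bracket is the increment of a Brownian motion. Therefore $\E|\mu_T^*-\hat\mu_T|^2\le\cC_\Lambda e^{-cT}$ in that model. By Step 2, the resulting bound in probability carries over to the true model as $\eps\to0$.

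Finally, $\hat P$ solves the Lyapunov equation with the bounded matrix $A_s-\hat PH_s^TH_s$ and a source term at least $I$. Hence $\hat P_T\ge cI$. It follows that $\cN(\mu_T,P_t)$ and $\cN(\hat\mu_T,\hat P_T)$ become close in expected total variation as $\eps\to0$, then $M\to\infty$, then $T\to\infty$.

\emph{Step 5: conclusion.} Let $\mathcal G_0=\mathcal Y_t\vee\sigma(W^{(i)},V^{(i)},\,i\le M)$ and $\mathcal G=\mathcal G_0\vee\mathcal F$. By independence, $\pi_t=\mathrm{Law}(X_t\mid\mathcal G_0)$ and $\mathrm{Law}(u_T\mid\mathcal G)=\mathrm{Law}(u_T\mid\mathcal F,y)$. The pair $(\bar x_t,P_t)$ is $\mathcal G_0$-measurable. By convexity and affine invariance of the total variation distance,
\[
\E\|\pi_t-\cN(\bar x_t,\eps^2P_t)\|_{\rm TV}\le\E\|\mathrm{Law}(u_T\mid\mathcal G)-\cN(\mu_T,P_t)\|_{\rm TV}.
\]
By \eqref{tight}, \eqref{genie} and Step 4, the iterated upper limit in the theorem is at most $\cC/\Lambda$. Let $\Lambda\to\infty$. \qed

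\section{Proofs for the counterexamples}\label{app:counter}

\subsection{Proof of Proposition \ref{prop:ekf}}
Let $G=(1,0)$, $g(x)=Gx$ and $A_*=\left(\begin{smallmatrix}-1&1\\0&-1\end{smallmatrix}\right)$. Let $P_*>0$ be the solution of
\[
A_*P_*+P_*A_*^T+I-P_*G^TGP_*=0 ,
\]
so that $A_c=A_*-P_*G^TG$ is Hurwitz. The off-diagonal entry of this equation gives $(P_*)_{12}=(P_*)_{22}/(2+(P_*)_{11})>0$. Put $x_*=(1,-(P_*)_{12})$.

The second component of $P_*G^T+A_*(x-x_*)$ equals $-x_2$. So we can choose $b\in C_c^\infty$, vanishing near $0$, such that $f(x)=(-x_1+b(x),-x_2)$ agrees with this affine map near $x_*$. Since $\partial_2f_2=-1$, condition (S1) holds.

Let $\eps=0$ and $X\equiv0$. Without $\cM$, the point $(x_*,P_*)$ is an equilibrium of \eqref{mean} and \eqref{cov}. Its linearization is
\[
(\xi,D)\mapsto(A_c\xi-DG^T,\ A_cD+DA_c^T),
\]
which is Hurwitz. This proves (1).

Let $\mathcal Q$ be a quadratic Lyapunov function for this linearization. With $\cM$ included, on a small set $\{\mathcal Q\le\varrho\}$ we have
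\[
\cL\mathcal Q\le-c\mathcal Q+\cC/N,\qquad\langle\mathcal Q\rangle\lesssim\mathcal Q/N .
\]
For small $\alpha>0$ this gives $\cL e^{\alpha N\mathcal Q}\le\alpha e^{\alpha N\mathcal Q}(\cC-cN\mathcal Q/2)\lesssim1$ on that set. The probability of leaving it before time $T$ is thus at most $(1+\cC T)e^{-\alpha N\varrho}$. Take $T=e^{cM}$ with $c$ small, and use continuity in $\eps$. \qed

\subsection{Proof of Proposition \ref{prop:spread}}
Choose a smooth $\varphi:\R\to\R$ with $\varphi(s)=-s$ for $|s|\ge3$. Its zeros are required to be exactly $0,\pm1,\pm2$, all simple, with $\varphi'\equiv-1$ near $0$ and $\pm2$.

Choose $\psi\in C_c^\infty$ equal to $1$, $6$, $0$ near $-2$, $0$, $2$ respectively, with $\psi(-1)=2$, $\psi(1)=3$ and $\psi'(\pm1)\ne0$. Choose $\rho\in C_c^\infty$ equal to $1$ on $[-1,1]$, with $\sup|\rho'|\sup|\psi|<1$. Put
\[
f(x)=\big(-x_1,\ -x_2+\rho(x_1)(\varphi(x_2)+x_2)\big),\qquad g(x)=x_1+\rho(x_1)\psi(x_2).
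\]
Then (A) holds. Every trajectory enters $\{|x_1|<1\}$ and converges to one of five equilibria, and $g$ separates these equilibria. This gives (D1). For (D2), the component $v_1$ always decays. The component $v_2$ decays too, unless eventually $x_2\equiv\pm1$, and in that case $v_1+\psi'(\pm1)v_2=0$ forces it to decay.

Let $X_0=(0,2)$. Place $M/2$ members at $(0,-2)$, and $M/4$ members at each of $(0,0)$ and $(0,2)$. Then $|e_0|=5/2$. Let $\Upsilon=\eps^2K$ be the empirical covariance of the members with their $g$-values, and let $\nu$ be the empirical variance of the $g$-values. Initially $\Upsilon=0$ and $\nu>0$.

Put $u^i=X^{(i)}-X_0^{(i)}$ and $h^i=g(X)-\frac12(g(X^{(i)})+\bar g)$. While $u$ and $X-X_0$ are small, $f$ and $g$ are affine near each member, and
\[
\dd u^i=(-u^i+h^iK)\dd t+\eps\,\dd W^{(i)}+\eps K\dd V .
\]
From here on, constants may depend on $M$. It\^o's formula gives
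\[
\cL\Upsilon=-\tfrac12\nu K+O(\mathcal E),\qquad\langle\Upsilon\rangle=O(\eps^2),\qquad
\mathcal E:=|\Upsilon|+|u|^2+\eps^2+|\Upsilon|^2/\eps^2 .
\]
The function $h^i/\nu$ has drift $O(1+|K|)$ and quadratic variation rate $O(\eps^2(1+|K|^2))$. In $\tilde u^i=u^i+2h^i\Upsilon/\nu$ the terms linear in $K$ therefore cancel, and
\[
\cL\tilde u^i=-\tilde u^i+O(\mathcal E),\qquad\langle\tilde u^i\rangle=O(\eps^2+|\Upsilon|^2/\eps^2).
\]
On a small fixed neighbourhood of the initial configuration, and for small $\eps$, it follows that
\[
\cL|\tilde u|^2\le\cC_M\big(\eps^2+|\Upsilon|^2/\eps^2\big),\qquad
\cL|\Upsilon|^2\le-\tfrac\nu2|\Upsilon|^2/\eps^2+\cC_M\eps^2 .
\]
For a large constant $a$, the function $\mathcal Q=|X-X_0|^2+|\tilde u|^2+a|\Upsilon|^2$ thus satisfies $\cL\mathcal Q\lesssim_M\eps^2$ there. It starts at $0$ and dominates a multiple of $|X-X_0|^2+|u|^2$. So the probability of leaving the neighbourhood before time $1/\eps$ is $O(\eps)$. Inside the neighbourhood, $|e|\ge2$. \qed

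\end{document}
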